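\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tmc}{\mathcal T}
\newcommand{\Jmc}{\mathcal J}
\newcommand{\Emc}{\mathcal E}
\newcommand{\Hmc}{\mathcal H}
\newcommand{\Smc}{\mathcal S}
\newcommand{\Ymc}{\mathcal Y}
\newcommand{\Imc}{\mathcal I}
\newcommand{\Kmc}{\mathcal K}
\newcommand{\Wsc}{\mathscr W}
\newcommand{\Ssc}{\mathscr S}
\newcommand{\gmf}{\mathfrak g}
\newcommand{\bmf}{\mathfrak b}
\newcommand{\nmf}{\mathfrak n}
\newcommand{\Std}{\widetilde S}
\newcommand{\ebf}{\mathbf e}
\newcommand{\vbf}{\mathbf v}
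\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The Goldman form via intersection numbers]{The Goldman symplectic form on the Hitchin component via intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sun and Zhang proved that the Goldman symplectic form on the $\PGL(V)$-Hitchin component of a closed surface has constant coefficients in the coordinates attached to an ideal triangulation and a bridge system. We give a short proof of this theorem. The differential of each coordinate is represented by a finite twisted $1$-cycle, and each crossing of two such cycles contributes a constant to the Poisson bracket. For triangulations subordinate to a pants decomposition, we then compute all pairings between the special vector fields of Sun, Wienhard, and Zhang. These fields form a symplectic basis once explicit multiples of twist fields are added to some of the length fields.
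\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $S$ is a closed, connected, oriented hyperbolic surface with fundamental group $\Gamma$, and $V$ is a real vector space of dimension $n\geq2$. Taking holonomies realizes the Teichm\"uller space of $S$ as a space of conjugacy classes of representations $\Gamma\to\PGL_2(\mathbb R)$. Composing these with the irreducible representation into $\PGL(V)$ singles out a component $\Hit_V(S)$ of the $\PGL(V)$-character variety, the \emph{Hitchin component}. Hitchin \cite{Hitchin} showed that it is a cell, and Labourie \cite{Labourie} attached to each of its points an equivariant curve of flags.

Goldman \cite{Goldman84} defined a symplectic form $\omega$ on $\Hit_V(S)$. For $n=2$ it is a multiple of the Weil--Petersson form, for which the Fenchel--Nielsen coordinates are Darboux coordinates by a theorem of Wolpert \cite{Wolpert}. The case $n=3$ was studied by Kim \cite{Kim} and Choi--Jung--Kim \cite{CJK}. For general $n$, Sun and Zhang \cite{SZ} found that $\omega$ has constant coefficients in suitable global coordinates. Bonahon, S\"ozen, and Zeybek \cite{BSZ} later obtained such a formula for every maximal geodesic lamination. Both proofs build an explicit cocycle for every tangent vector, control the infinite sums that appear in it, and evaluate cup products on an adapted triangulation. The purpose of this article is to prove the theorem of Sun and Zhang without any of these steps. We do not treat laminations with infinitely many leaves.

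\subsection{Statement of results}
Let $\Tmc$ be an ideal triangulation of $S$ and let $\Jmc$ be a compatible bridge system. Building on Fock--Goncharov \cite{FG} and Bonahon--Dreyer \cite{BD}, Sun, Wienhard, and Zhang \cite{SWZ} defined a diffeomorphism $\Omega$ from $\Hit_V(S)$ onto an open cone in a vector space $\Wsc$, see Section~\ref{sec:topological}. The vector fields that $\Omega$ turns into constant ones are called \emph{$(\Tmc,\Jmc)$-parallel}. Our first goal is the main theorem of \cite{SZ}.

\begin{thm}[Theorem \ref{thm:constant}]\label{thm:main}
For every such pair $(\Tmc,\Jmc)$, the form $\omega$ is the pull-back by $\Omega$ of a symplectic bilinear form on $\Wsc$. In other words, the pairing of any two $(\Tmc,\Jmc)$-parallel vector fields is a constant function on $\Hit_V(S)$.
\end{thm}

\begin{cor}[Corollary \ref{cor:Hamiltonian}]
All $(\Tmc,\Jmc)$-parallel vector fields are Hamiltonian.
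\end{cor}

Our second goal is to make the constants explicit when $(\Tmc,\Jmc)$ is subordinate to a pants decomposition. In that case \cite{SWZ,SZ} single out four families of \emph{special} parallel vector fields: the twist, length, eruption, and hexagon fields.

\begin{thm}[Corollary \ref{cor:Darboux}]\label{thm:second}
After an explicit integer combination of twist fields is added to each length field, the special vector fields form a symplectic basis of every tangent space of $\Hit_V(S)$. The dual linear functions of $\Omega$ are global Darboux coordinates.
\end{thm}

\begin{remark}
In \cite[Theorem 1.3]{SZ} this is stated without the added twist fields. Our pairings agree with the ones stated there, except for those between two length fields with indices in $\{1,n-1\}$, which we find to be non-zero in general. Remark~\ref{rem:check} confirms this for $n=2$ by an independent computation. Theorem~\ref{thm:main} is not affected.
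\end{remark}

\subsection{Proof strategy for Theorem \ref{thm:main}}
We compute Poisson brackets rather than symplectic pairings. Each coordinate of $\Omega$ is a finite combination of logarithms of determinants, and each determinant involves the flags at the vertices of one triangle or one edge. Its derivative is expressed by the projections of a direct sum decomposition of $V$. We place these projections on the legs of a tripod, one leg for each vertex. The total coefficient that arrives at a vertex is nilpotent, so it can be absorbed by a loop around the closed geodesic ending at that vertex. This gives a finite cycle representing the differential of the coordinate.

By Poincar\'e duality, a bracket is then a sum of traces over crossings. We divide the universal cover into one region for each vertex. Inside a region, all coefficients preserve the same flag and have constant diagonals. At the center of a triangle, the trace of a product of two projections is an integer that depends only on their ranks and on those of the complementary summands. So every crossing contributes a constant.

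Several ingredients come from earlier work. Computing brackets by intersecting twisted cycles is Goldman's method \cite{Goldman86}, which Camacho-Cadena, Farre, and Wienhard \cite{CFW} extended to invariant functions of several loops. Brackets of projective invariants of flags were studied by Labourie \cite{Swapping}, Nie \cite{Nie}, Sun \cite{Sun}, and Bridgeman--Labourie \cite{BL}. The last paper also varies projections by solving a cohomological equation, of which \eqref{eqn:M} is a finite-dimensional counterpart. Our tripods and their coefficients are the barriers and eruption endomorphisms of \cite{SZ}, used here as chains instead of cochains. The trace formula in Lemma~\ref{lem:trace} is \cite[Lemma 6.7]{SZ}, and we give it a shorter proof. No result of \cite{SZ} or \cite{BSZ} is assumed. From \cite{SWZ} we use only the parameterization needed to state Theorem~\ref{thm:main}.

Sections \ref{sec:background} and \ref{sec:topological} contain background and definitions. The cycles are constructed in Section~\ref{sec:cycles}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:symplectic}. Section~\ref{sec:basis} is needed only for Theorem~\ref{thm:second}.

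\section{Hitchin representations and the Goldman form}\label{sec:background}

This section records the two general facts that we use: the existence of flag curves, and the homological formula for the Poisson bracket.

\subsection{Flag curves}
Let $\Std$ be the universal cover of $S$, and let $\partial\Gamma$ be its circle at infinity. We write $F^{(i)}$ for the $i$-dimensional subspace of a complete flag $F$ in $V$.

\begin{thm}[{\cite[Theorems 1.4 and 1.5]{Labourie}}]\label{thm:Labourie}
Every Hitchin representation $\rho$ has an equivariant map $\xi=\xi_\rho$ from $\partial\Gamma$ to the space of complete flags, with the following properties.
\begin{enumerate}
\item If $x,y,z$ are distinct and $i+j+k=n$, then $V=\xi^{(i)}(x)\oplus\xi^{(j)}(y)\oplus\xi^{(k)}(z)$.
\item If $\gamma\neq\id$, then the eigenvalues of $\rho(\gamma)$ are real with distinct absolute values, and $\xi$ sends the attracting point of $\gamma$ to the attracting flag of $\rho(\gamma)$.
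\end{enumerate}
\end{thm}

By (2), $\xi_\rho(x)$ depends smoothly on $\rho$ whenever $x$ is fixed by a non-trivial element of $\Gamma$. We use no other flags of the curve.

Let $\gmf=\mathfrak{sl}(V)$ and $\gamma\cdot A=\rho(\gamma)A\rho(\gamma)^{-1}$. Let $\bmf_x\subset\gmf$ consist of the endomorphisms preserving $\xi(x)$. The \emph{diagonal} of $A\in\bmf_x$ is the list of scalars by which $A$ acts on the successive quotients of $\xi(x)$. Let $\nmf_x\subset\bmf_x$ consist of the elements with zero diagonal. For $A,B\in\bmf_x$, the number $\tr(AB)$ depends only on the two diagonals. In particular, it vanishes if $A\in\nmf_x$.

\subsection{The Goldman form and its Poisson bracket}
Let $X$ be the velocity at $t=0$ of a path $[\rho_t]$ in $\Hit_V(S)$ with $\rho_0=\rho$. It determines a group cocycle $\mu(\gamma)=\frac{d}{dt}\big|_{t=0}\rho_t(\gamma)\rho(\gamma)^{-1}$. Choose a smooth map $\phi:\Std\to\gmf$ with
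\[\phi(\gamma p)=\mu(\gamma)+\gamma\cdot\phi(p).\]
Then $X\mapsto[\dd\phi]$ identifies $T_{[\rho]}\Hit_V(S)$ with the twisted cohomology $H^1(S,\gmf)$, and the Goldman form is the cup product $\omega(X,X')=\int_S\tr(\dd\phi\wedge\dd\phi')$, see \cite{Goldman84}. We define Hamiltonian vector fields and Poisson brackets by
\[\dd f=\omega(\,\cdot\,,X_f),\qquad\{f,f'\}=\dd f'(X_f).\]

A twisted $1$-chain is a finite sum $Z=\sum_h h\otimes A_h$, where each $h$ is a path in $\Std$ and $A_h\in\gmf$. Chains of every dimension are taken modulo the relation $\gamma h\otimes\gamma\cdot A=h\otimes A$. A cycle $Z$ \emph{represents} the covector
\[X\mapsto\langle Z,X\rangle=\sum_h\tr\Big(A_h\big(\phi(h(1))-\phi(h(0))\big)\Big).\]
Two cycles are in \emph{general position} if, in $S$, the paths of one cross the paths of the other transversely and away from all endpoints. Let $h\cdot h'$ be the algebraic intersection number of two paths in $\Std$, where a crossing counts $+1$ if $h'$ passes from the right of $h$ to its left. Since Poincar\'e duality turns cup products into intersection numbers, we have the following.

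\begin{thm}[{\cite[Section 3]{Goldman86}}]\label{thm:Goldman}
If $\dd f$ and $\dd f'$ are represented at $[\rho]$ by cycles $\sum h\otimes A_h$ and $\sum h'\otimes A'_{h'}$ in general position, then
\begin{equation}\label{eqn:bracket}
\{f,f'\}([\rho])=\sum_{\gamma\in\Gamma}\sum_{h,h'}(h\cdot\gamma h')\,\tr\big(A_h\,(\gamma\cdot A'_{h'})\big).
\end{equation}
\end{thm}

Only finitely many terms are non-zero, because $\Gamma$ acts properly on $\Std$.

\section{Topological constructions and coordinates}\label{sec:topological}

Here we recall the data $(\Tmc,\Jmc)$ and the map $\Omega$, following \cite{BD,SWZ}.

\subsection{Ideal triangulations and bridge systems}
An \emph{ideal triangulation} $\Tmc$ is a geodesic lamination of $S$ with finitely many leaves whose complementary regions are ideal triangles. We work with its lift to $\Std$, whose leaves we call \emph{edges}. An edge is \emph{non-isolated} if it covers a closed geodesic. The other edges are \emph{isolated}, and they are the sides of the triangles. Let $\Lambda\subset\partial\Gamma$ be the set of vertices of the triangles. Each $x\in\Lambda$ is an endpoint of a unique non-isolated edge, so we may choose a non-trivial $\gamma_x\in\Gamma$ that fixes $x$.

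On each side of a non-isolated edge $e$, exactly one endpoint $x$ of $e$ is a vertex of triangles lying on that side. These triangles form a bi-infinite sequence that accumulates on $e$, in which consecutive triangles share an edge ending at $x$. We call this sequence a \emph{fan} with \emph{apex} $x$.

A \emph{bridge} across $e$ is an arc that joins a triangle of one of the two fans of $e$ to a triangle of the other. A \emph{bridge system} $\Jmc$ consists of one $\Gamma$-orbit of bridges for each closed leaf. Only the two end triangles of a bridge will matter. We list the vertices of an end triangle as $(x,y,z)$, where $x$ is the apex and the side $xy$ separates $z$ from $e$.

\subsection{The parameterization}
Fix a volume form on $V$. For each flag $F$ under consideration, choose a basis of determinant $\pm1$ whose first $i$ vectors span $F^{(i)}$ for all $i$. When $i+j+k=n$, let
\[[E^iF^jG^k]\]
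be the logarithm of the absolute value of the determinant formed by the first $i$ vectors of $E$, the first $j$ of $F$, and the first $k$ of $G$. The order of the factors is irrelevant. Inside brackets we write $x$ for $\xi(x)$. For $0<i<n$, put
\[\eta^i(E,F;G)=[E^iF^{n-i-1}G]-[E^{i-1}F^{n-i}G]=-\eta^{n-i}(F,E;G).\]

There are three kinds of invariants, which are logarithms of triple ratios and cross ratios. If $x,y,z$ are the vertices of a triangle in clockwise order and $\alpha=x^iy^jz^k$ with $i,j,k\geq1$ and $i+j+k=n$, set
\begin{equation}\label{eqn:triangle}
\begin{split}
\tau_\alpha={}&[x^{i+1}y^jz^{k-1}]+[x^{i-1}y^{j+1}z^k]+[x^iy^{j-1}z^{k+1}]\\
&-[x^{i+1}y^{j-1}z^k]-[x^iy^{j+1}z^{k-1}]-[x^{i-1}y^jz^{k+1}].
\end{split}
\end{equation}
If an isolated edge runs from $x$ to $y$, with the triangle $xyz$ on its right and the triangle $xyw$ on its left, and if $\alpha=x^iy^{n-i}$ with $0<i<n$, set
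\begin{equation}\label{eqn:edge}
\tau_\alpha=\eta^i(x,y;z)-\eta^i(x,y;w).
\end{equation}
Finally, let $\ebf$ be a non-isolated edge oriented from $r_1$ to $r_2$. Let $(x,y,z)$ and $(x',y',z')$ be the right and left end triangles of a bridge of $\Jmc$ across it. Let $u$ be the unipotent transformation that fixes $\xi(x)$ and sends $\xi(y)$ to the flag at the other endpoint of $\ebf$, and define $u'$ likewise. For $0<i<n$, set
\begin{equation}\label{eqn:closed}
\sigma^i_\ebf=\eta^i(r_1,r_2;uz)-\eta^i(r_1,r_2;u'z').
\end{equation}
These functions depend only on the $\Gamma$-orbits of $\alpha$ and $\ebf$, and $\sigma^i_\ebf=\sigma^{n-i}_{\bar\ebf}$, where $\bar\ebf$ is $\ebf$ reversed. Let $\Imc$ be the set of orbits of the $\alpha$ above. Let $\Kmc$ be the set of orbits of pairs $(\ebf,i)$, with $(\ebf,i)$ and $(\bar\ebf,n-i)$ identified.

\begin{thm}[{\cite{BD}, \cite[Theorem 1.1]{SWZ}}]\label{thm:parameterization}
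The map $\Omega=\big((\tau_\alpha)_{\alpha\in\Imc},(\sigma_s)_{s\in\Kmc}\big)$ is a diffeomorphism from $\Hit_V(S)$ onto an open cone in a linear subspace $\Wsc\subset\mathbb R^\Imc\times\mathbb R^\Kmc$.
\end{thm}

The equations of $\Wsc$ are needed only in Section~\ref{sec:basis}, and we state them there.

\section{Cotangent cycles for the Hitchin component}\label{sec:cycles}

The aim of this section is to represent the differential of each coordinate by a cycle. We do this for a class of functions that contains the coordinates.

\subsection{Balanced functions}
A \emph{cell} is a triangle, or a non-isolated edge with both endpoints in $\Lambda$. A \emph{monomial} on a cell is a product $\alpha=\prod x^{\alpha(x)}$ of degree $n$ in the vertices of that cell.

\begin{definition}
Let $f=\sum c_\alpha[\alpha]$ be a finite real combination of monomials on cells. Its \emph{profile} at $x\in\Lambda$ is the sequence $\big(\sum_{\alpha(x)=i}c_\alpha\big)_{i\geq1}$. We say that $f$ is \emph{balanced} if all its profiles vanish.
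\end{definition}

Changing the basis at $x$ changes $[\alpha]$ by an amount that depends only on $\alpha(x)$. Hence a balanced combination is independent of the bases, and defines a smooth function on $\Hit_V(S)$.

\begin{lem}\label{lem:balanced}
Every coordinate of $\Omega$ is balanced.
\end{lem}

\begin{proof}
For \eqref{eqn:triangle} and \eqref{eqn:edge} this is visible from the formulas. For \eqref{eqn:closed}, let $(x,y,z)$ and $u$ be as in the definition, let $q$ be the other endpoint of $\ebf$, and give $u\xi(z)$ the basis transported by $u$. The map $u$ preserves volume and the wedge of any initial set of basis vectors at $x$. It sends the wedge of the first $j$ vectors at $y$ to a multiple of the corresponding wedge at $q$. So for $i+j=n-1$,
\[[x^iq^j(uz)]-[x^iy^jz]=[x^{i+1}q^j]-[x^{i+1}y^j].\]
Define the \emph{lozenge}
\[L^{ijk}(x,y,z)=[x^iy^jz^k]+[x^iy^{j-1}z^{k+1}]-[x^{i+1}y^{j-1}z^k]-[x^{i-1}y^jz^{k+1}].\]
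Its profiles at $y$ and $z$ vanish, and its profile at $x$ has entries $-1,2,-1$ in positions $i-1,i,i+1$. Using the previous identity twice gives, for $i+j=n$,
\[\eta^i(x,q;uz)=L^{ij0}(x,y,z)+[x^{i+1}q^{j-1}]-[x^iq^j].\]
The same holds on the other side of $\ebf$. Up to sign, each $\sigma_s$ has the form $\eta^i(x,q;uz)-\eta^i(x,q;u'z')$. If $x'=x$, this equals $L^{ij0}(x,y,z)-L^{ij0}(x,y',z')$, which is balanced. If $x'=q$, then $\ebf$ is a cell, and it equals
\begin{equation}\label{eqn:sigma}
L^{ij0}(x,y,z)+L^{ji0}(q,y',z')+[x^{i+1}q^{j-1}]-2[x^iq^j]+[x^{i-1}q^{j+1}],
\end{equation}
which is also balanced.
\end{proof}

\subsection{Projections}
A monomial $\alpha$ gives a decomposition $V=\bigoplus_x\xi^{(\alpha(x))}(x)$. Let $\Pi_{\alpha,x}$ be the projection onto the summand at $x$, and let
\[A_{\alpha,x}=\Pi_{\alpha,x}-\tfrac{\alpha(x)}{n}\id\in\gmf.\]
Then $\sum_xA_{\alpha,x}=0$. The projection $\Pi_{\alpha,x}$ preserves every subspace that contains its image or is contained in it. So $A_{\alpha,x}\in\bmf_x$, and its diagonal depends only on $\alpha(x)$.

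\begin{lem}\label{lem:trace}
If $\alpha,\beta$ are monomials on the same cell and $x\neq y$ are vertices of it, then
\[\tr(\Pi_{\alpha,x}\Pi_{\beta,y})=\max\big\{0,\min\{\alpha(x)-\beta(x),\,\beta(y)-\alpha(y)\}\big\}.\]
In particular, $\tr(A_{\alpha,x}A_{\beta,y})$ does not depend on $\rho$.
\end{lem}

\begin{proof}
For any vertices $v,w$ of the cell, put $a_{vw}=\tr(\Pi_{\alpha,v}\Pi_{\beta,w})$. If $\beta(w)\leq\alpha(w)$, then the image of $\Pi_{\beta,w}$ lies in that of $\Pi_{\alpha,w}$, so
\[a_{ww}=\beta(w)\quad\text{and}\quad a_{vw}=0\ \text{ for }v\neq w.\]
By this and the symmetry $(\alpha,x)\leftrightarrow(\beta,y)$, we may assume that $\beta(x)<\alpha(x)$ and $\alpha(y)<\beta(y)$. Let $z$ be the third vertex; if the cell is an edge, omit all terms with $z$. By the same symmetry we may assume $\beta(z)\leq\alpha(z)$. Then
\[\alpha(x)=\tr\Pi_{\alpha,x}=a_{xx}+a_{xy}+a_{xz}=\beta(x)+a_{xy}.\]
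Thus $a_{xy}=\alpha(x)-\beta(x)$. This is at most $\beta(y)-\alpha(y)$, since $\alpha$ and $\beta$ have the same degree.
\end{proof}

\subsection{The cycle of a balanced function}
Let $f=\sum c_\alpha[\alpha]$ be balanced. For each of the finitely many vertices $x$ that occur in $f$, put $N_x=\sum_\alpha c_\alpha A_{\alpha,x}$. The profile of $f$ at $x$ vanishes, so $N_x\in\nmf_x$. The eigenvalues of $\gamma_x$ on $\nmf_x$ are ratios of distinct eigenvalues of $\rho(\gamma_x)$, so none of them is $1$. Hence there is a unique $M_x\in\nmf_x$ with
\begin{equation}\label{eqn:M}
M_x-\gamma_x^{-1}\cdot M_x=N_x.
\end{equation}

\begin{prop}\label{prop:cycle}
Choose any points $o_\alpha,p_x\in\Std$, any paths $h_{\alpha,x}$ from $o_\alpha$ to $p_x$, and any paths $h_x$ from $p_x$ to $\gamma_xp_x$. Then
\[Z_f=\sum_{\alpha,x}h_{\alpha,x}\otimes c_\alpha A_{\alpha,x}+\sum_xh_x\otimes M_x\]
is a cycle that represents $\dd f$.
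\end{prop}

We call the $h_{\alpha,x}$ \emph{legs} and the $h_x$ \emph{loops}, and we say that these paths have \emph{label} $x$. The translate of such a path by $\gamma$ has label $\gamma x$.

\begin{proof}
Since $\sum_xA_{\alpha,x}=0$, the boundary of $Z_f$ is $\sum_xp_x\otimes(N_x+\gamma_x^{-1}\cdot M_x-M_x)=0$. The same cancellation removes all values of $\phi$ from the pairing with a tangent vector $X$, and leaves
\[\langle Z_f,X\rangle=\sum_x\tr\big(M_x\,\mu(\gamma_x)\big).\]
Choose smooth paths $g_{x,t}$ in $\SL(V)$ with $g_{x,0}=\id$ and $\xi_{\rho_t}(x)=g_{x,t}\,\xi(x)$. Use them to transport the bases, and let $v_x\in\gmf$ be their initial velocities. The transformation $g_{x,t}^{-1}\rho_t(\gamma_x)g_{x,t}\rho(\gamma_x)^{-1}$ fixes $\xi(x)$. Differentiating gives
\[\mu(\gamma_x)\equiv v_x-\gamma_x\cdot v_x\pmod{\bmf_x}.\]
Since $M_x\in\nmf_x$, equation \eqref{eqn:M} yields $\langle Z_f,X\rangle=\sum_x\tr(N_xv_x)$.

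On the other hand, the basis of $V$ whose determinant defines $[\alpha]$ moves with velocity given by the endomorphism $\sum_xv_x\Pi_{\alpha,x}$. So the derivative of $[\alpha]$ is $\sum_x\tr(v_x\Pi_{\alpha,x})=\sum_x\tr(A_{\alpha,x}v_x)$. Summing over $\alpha$ gives $\dd f(X)=\sum_x\tr(N_xv_x)$.
\end{proof}

\section{The $(\Tmc,\Jmc)$-trivialization is symplectic}\label{sec:symplectic}

We now intersect these cycles to prove the main theorem.

\begin{thm}\label{thm:constant}
The Poisson bracket of any two balanced functions is constant. Consequently, $\omega=\Omega^*\omega_\Wsc$ for a symplectic bilinear form $\omega_\Wsc$ on $\Wsc$.
\end{thm}

\begin{cor}\label{cor:Hamiltonian}
The parallel vector field given by $W\in\Wsc$ is Hamiltonian.
\end{cor}

\begin{proof}
It is the Hamiltonian vector field of $\omega_\Wsc(\Omega(\cdot),W)$.
\end{proof}

\subsection{A region for each vertex}\label{sec:regions}
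Mark a point on each isolated edge, $\Gamma$-equivariantly. Join the centroid of each triangle to the three marked points on its sides. This cuts the triangle into three corners, one at each vertex. For $x\in\Lambda$, let $R_x$ be the interior of the closure of the union of all corners at $x$. These sets are pairwise disjoint, and $\gamma R_x=R_{\gamma x}$.

Let $e$ be a non-isolated edge. The corners at the apex of a fan of $e$ glue together to a strip that runs along one side of $e$. If both fans of $e$ have apex $x$, then $R_x$ consists of the two strips and $e$. Otherwise $e$ is a cell, and the two strips are the regions of its two endpoints. In either case the regions are connected.

By a \emph{center} of a cell we mean its centroid if it is a triangle, and any of its points if it is an edge. A center lies in no region. For each vertex $x$ of the cell, it is the initial point of a path that otherwise lies in $R_x$.

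Therefore, we can make the choices in Proposition~\ref{prop:cycle} as follows. The point $o_\alpha$ is a center of a cell on which $\alpha$ is a monomial. The point $p_x$, the loop $h_x$, and the legs $h_{\alpha,x}$, apart from their initial points, lie in $R_x$. We call such paths \emph{standard}. They do not depend on $\rho$.

\subsection{The contribution of a crossing}
\begin{proof}[Proof of Theorem \ref{thm:constant}]
Let $f$ and $f'$ be balanced, and draw $Z_f$ and $Z_{f'}$ with standard paths. Let $h$ be a path of $Z_f$, and let $h'$ be a translate of a path of $Z_{f'}$ that meets $h$. We claim that the trace of the product of their coefficients does not depend on $\rho$.

If $h$ and $h'$ have the same label $x$, then both coefficients lie in $\bmf_x$ and have diagonals independent of $\rho$, so the claim holds. If their labels $x$ and $y$ differ, then $R_x\cap R_y=\emptyset$, so the paths can meet only at their initial points. They are then legs of two monomials on the same cell, and the claim follows from Lemma~\ref{lem:trace}.

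Now put the cycles in general position by moving $Z_{f'}$ with a small isotopy of $S$, chosen independently of $\rho$. The paths are compact and $\Gamma$ acts properly, so disjoint paths remain disjoint. In \eqref{eqn:bracket}, the integers $h\cdot\gamma h'$ are then independent of $\rho$. By the claim, so is the trace that multiplies each non-zero one. Thus $\{f,f'\}$ is constant.

By Theorem~\ref{thm:parameterization}, some of the functions $\tau_\alpha,\sigma_s$ form a linear coordinate system on $\Wsc$. By Lemma~\ref{lem:balanced}, the matrix of their brackets is constant. Its inverse is, up to sign, the matrix of $\omega$ in these coordinates.
\end{proof}

\section{A symplectic basis of parallel vector fields}\label{sec:basis}

In this section we evaluate the constants for a pants decomposition and deduce Theorem~\ref{thm:second}. We identify parallel vector fields with vectors in $\Wsc$.

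\subsection{Triangulations subordinate to a pants decomposition}
The pair $(\Tmc,\Jmc)$ is \emph{subordinate} to a pants decomposition if the following hold.
\begin{itemize}
\item The closed leaves are the pants curves. Each pair of pants $P$ is cut into two triangles $T_P$ and $T'_P$, each with one vertex spiralling to each boundary component.
\item The fan on the right of an oriented non-isolated edge has its apex at the backward endpoint.
\item All bridges end in the triangles $T_P$.
\end{itemize}
Orient the boundary components of $P$ so that $P$ is on their right. Name them $\ebf_{P,m}$, for $m\in\mathbb Z/3$, following the clockwise order of the vertices of $T_P$. For $T'_P$ this order is anticlockwise. If $\ebf$ runs from $x$ to $q$, then $\sigma^i_\ebf$ is exactly \eqref{eqn:sigma}, and both triples in that formula are clockwise.

An index $\alpha\in\Imc$ lies in one pair of pants $P$, and has an exponent $\alpha_m$ at each boundary component. If $\alpha$ is interior to one of $T_P,T'_P$, let $\alpha^*$ be the index with the same exponents in the other triangle. If $\alpha$ lies on an edge, let $\alpha^*=\alpha$. We also write $*$ for the induced involution of $\mathbb R^\Imc$. For $\ebf=\ebf_{P,m}$, put
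\[\ell^i_\ebf=\sum_{\alpha\text{ in }P,\ \alpha_m=i}\tau_\alpha.\]
The subspace $\Wsc$ in Theorem~\ref{thm:parameterization} is defined by the \emph{closed leaf equalities} $\ell^i_\ebf=\ell^{n-i}_{\bar\ebf}$, see \cite{BD,SWZ}. So we have a function $\ell_s$ for each $s\in\Kmc$, and $\Wsc$ contains $\Ssc=\{0\}\times\mathbb R^\Kmc$.

\subsection{Special parallel vector fields}
For a balanced combination $f=\sum c_\beta[\beta]$, let $\vbf(f)\in\mathbb R^\Imc\times\{0\}$ be the vector whose $\alpha$-entry is the sum of the $c_\beta$ over the orbit $\alpha$. It lies in $\Wsc$, by \eqref{eqn:Hamiltonian} below. Exchanging $T_P$ and $T_P'$ reverses the cyclic order in \eqref{eqn:triangle} and swaps the two terms of \eqref{eqn:edge}. Therefore
\begin{equation}\label{eqn:mirror}
\vbf(\tau_{\alpha^*})=-\vbf(\tau_\alpha)^*.
\end{equation}

\begin{definition}
For $s\in\Kmc$ and for $\alpha$ interior to some $T_P$, the \emph{twist}, \emph{length}, \emph{eruption}, and \emph{hexagon} fields are respectively
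\begin{align*}
\Smc_s&=-\tfrac12\,\partial/\partial\sigma_s,&\Ymc_s&=2\vbf(\sigma_s),\\
\Emc_\alpha&=\tfrac12\big(\partial/\partial\tau_\alpha-\partial/\partial\tau_{\alpha^*}\big),&\Hmc_\alpha&=\vbf(\tau_{\alpha^*})-\vbf(\tau_\alpha).
\end{align*}
\end{definition}

Written out with \eqref{eqn:triangle} and \eqref{eqn:sigma}, these are the special fields of \cite[Section 7.2]{SZ}. There the length field is given as $\vbf(\sigma_s)+\vbf(\sigma_s)^*$ plus eruption fields, and those eruption fields add up to $\vbf(\sigma_s)-\vbf(\sigma_s)^*$.

For $s,s'\in\Kmc$, let $\nu(s,s')$ be the number of pairs $(P,m)$ such that $s=(\ebf_{P,m},1)$ and $s'=(\ebf_{P,m+1},n-1)$. Put
\[\kappa_{ss'}=\nu(s,s')-\nu(s',s).\]

\begin{thm}\label{thm:pairings}
We have
\[\omega(\Smc_s,\Ymc_s)=1,\qquad\omega(\Emc_\alpha,\Hmc_\alpha)=1,\qquad\omega(\Ymc_s,\Ymc_{s'})=-4\kappa_{ss'}.\]
Apart from those given by skew-symmetry, all other pairings of special fields vanish.
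\end{thm}

\begin{cor}\label{cor:Darboux}
Let $\widehat\Ymc_s=\Ymc_s+2\sum_{s'}\kappa_{ss'}\Smc_{s'}$. Then the pairs $(\Smc_s,\widehat\Ymc_s)$ and $(\Emc_\alpha,\Hmc_\alpha)$ form a symplectic basis of $\Wsc$. The dual basis, composed with $\Omega$, is a global Darboux coordinate system on $\Hit_V(S)$.
\end{cor}

\begin{proof}
We have $\omega(\widehat\Ymc_s,\widehat\Ymc_{s'})=-4\kappa_{ss'}+2\kappa_{ss'}-2\kappa_{s's}=0$, and the other pairings are unchanged. If $g$ is the genus of $S$, the number of fields is
\[2(n-1)(3g-3)+(n-1)(n-2)(2g-2)=(n^2-1)(2g-2)=\dim\Wsc.\qedhere\]
\end{proof}

\subsection{Brackets of the coordinates}
Consider two tripods that start at the centroid of a triangle with clockwise vertices $x,y,z$. Let their coefficients be $(B_x,B_y,B_z)$ and $(B'_x,B'_y,B'_z)$, each with sum zero. Their intersection number inside a small disc depends only on where the legs leave the disc, so we may redraw them as in Figure~\ref{fig:tripods}. The contribution is then
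\begin{equation}\label{eqn:local}
\tr(B_zB'_y)+\big(\text{terms from crossings with equal labels}\big).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0) circle (1.6);
\draw[thick,->] (0,0)--(0,1.6);
\draw[thick,->] (0,0)--(1.39,-0.8);
\draw[thick,->] (0,0)--(-1.39,-0.8);
\draw[thick,dashed,->] (0.5,0.4)--(0.35,1.56);
\draw[thick,dashed,->] (0.5,0.4)--(1.52,-0.5);
\draw[thick,dashed,->] (0.5,0.4)--(-0.3,0.4)--(-1.52,-0.5);
\fill (0,0.4) circle (2pt);
\node at (0.18,1.85) {$z$};
\node at (1.75,-0.8) {$x$};
\node at (-1.75,-0.8) {$y$};
\end{tikzpicture}
\caption{The $y$-leg of the second tripod (dashed) crosses the $z$-leg of the first from right to left.}\label{fig:tripods}
\end{figure}

Below, $\mathbf 1(\cdot)$ equals $1$ if the condition in parentheses holds, and $0$ otherwise.

\begin{lem}\label{lem:lozenge}
Let $B_z=\sum c_\alpha A_{\alpha,z}$, where $\sum c_\alpha[\alpha]=L^{ijk}(x,y,z)$. For every monomial $\beta$ on the same triangle,
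\[\tr(B_zA_{\beta,y})=\mathbf 1\big(\beta(x)=i\text{ and }\beta(z)\leq k\big).\]
\end{lem}

\begin{proof}
The profile at $z$ vanishes, so we may replace each $A$ by the corresponding $\Pi$. Let $G(a,b)=\max\{0,\min\{a,b\}\}=\sum_{r\geq1}\mathbf 1(a\geq r)\mathbf 1(b\geq r)$, and take $a=k-\beta(z)$ and $b=\beta(y)-j$. By Lemma~\ref{lem:trace}, the trace is
\[G(a,b)+G(a+1,b+1)-G(a,b+1)-G(a+1,b)=\mathbf 1(a=b\geq0).\qedhere\]
\end{proof}

The next proposition recovers the brackets of Fock and Goncharov \cite{FG}. It holds for any $(\Tmc,\Jmc)$.

\begin{prop}\label{prop:coefficient}
If $f$ is balanced and $\alpha\in\Imc$, then $\{\tau_\alpha,f\}$ is the $\alpha$-entry of $\vbf(f)$.
\end{prop}

\begin{proof}
Fix a monomial representing $\alpha$, and draw $Z_f$ with standard paths. In $Z_{\tau_\alpha}$, use a single initial point, and a single leg for each label $x$. This leg has coefficient $N_x\in\nmf_x$, so crossings with equal labels contribute nothing. It suffices to show that the tripod of a monomial $\beta$ contributes $\mathbf 1(\beta=\alpha)$ at the centers.

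Suppose that $\alpha=x^iy^jz^k$ is interior to a triangle, and use standard paths. Only monomials $\beta$ centered in this triangle contribute. Since $\tau_\alpha=L^{ijk}-L^{i,j+1,k-1}$, formula \eqref{eqn:local} and Lemma~\ref{lem:lozenge} give $\tr(N_zA_{\beta,y})=\mathbf 1(\beta=\alpha)$.

Suppose that $\alpha=x^iy^j$, with $z$ and $w$ as in \eqref{eqn:edge}. Start the legs at the marked point of the edge $xy$. Let the $x$- and $y$-legs enter $R_x$ and $R_y$ at once. Let the $z$-leg follow the segment to the centroid of $xyz$ and then enter $R_z$, and do the same for $w$. Only monomials centered in these two triangles contribute. Near the centroid of $xyz$, the $z$-leg has $R_x$ on its right and $R_y$ on its left, so the contribution is again $\tr(N_zA_{\beta,y})$. Now $N_z$ is the coefficient $B_z$ of $L^{ij0}(x,y,z)$, so this trace is $\mathbf 1(\beta=\alpha)$. The triangle $yxw$ is symmetric. Each translate of a monomial of $f$ has just one center, so nothing is counted twice.
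\end{proof}

Since $\dd\tau_\alpha(X_f)=\{f,\tau_\alpha\}$, we conclude that
\begin{equation}\label{eqn:Hamiltonian}
X_f\equiv-\vbf(f)\pmod\Ssc.
\end{equation}

Let $C=(C_{ss'})$ be the block diagonal matrix with one Cartan matrix for each pants curve. That is, for $s=(\ebf,i)$ and $s'=(\ebf,i')$ we have $C_{ss'}=2\cdot\mathbf 1(i=i')-\mathbf 1(|i-i'|=1)$, and $C_{ss'}=0$ for different curves.

\begin{prop}\label{prop:kappa}
For all $s,s'\in\Kmc$, we have $\{\sigma_s,\sigma_{s'}\}=\kappa_{ss'}$.
\end{prop}

\begin{proof}
For each pants curve, fix an oriented lift, a bridge, and standard paths, and use them for all $i$. By \eqref{eqn:sigma}, the cycle of $\sigma^i_\ebf$ consists of two tripods, one for each lozenge, two legs starting on $\ebf$, and loops. In the second argument of the bracket, use one fixed perturbation of these paths.

A coefficient with label $v$ has zero diagonal unless $v$ is an endpoint of $\ebf$. In that case, the diagonal of a leg is $\pm H_i$ or $\pm H_{n-i}$, according to the endpoint, where $H_i$ has entries $1,-1$ in positions $i,i+1$ and zeros elsewhere. So the crossings with equal labels contribute a multiple of $C_{ss'}$, with a factor that depends only on the curve. The same is true of crossings at a center on $\ebf$, because the two legs there have opposite coefficients.

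The remaining terms come from two lozenges in the same triangle. Let the first be $L^{ij0}(x,y,z)$. By \eqref{eqn:local} and Lemma~\ref{lem:lozenge}, the term is the coefficient of $[x^iy^j]$ in the second lozenge. This coefficient is
\[\begin{array}{ll}
\mathbf 1(i=i')-\mathbf 1(i=i'+1)&\text{in }L^{i'j'0}(x,y,z),\\[2pt]
\mathbf 1(i=1,\ i'=n-1)&\text{in }L^{i'j'0}(y,z,x),\\[2pt]
-\mathbf 1(i=n-1,\ i'=1)&\text{in }L^{i'j'0}(z,x,y).
\end{array}\]
The last two cases add up to $\kappa_{ss'}$. The first occurs only when the two curves coincide, and then once on each side of the curve. On the second side, $i,i'$ are replaced by $n-i,n-i'$, so the two terms add up to $C_{ss'}$. Hence $\{\sigma_s,\sigma_{s'}\}=\kappa_{ss'}+\lambda C_{ss'}$, where $\lambda$ depends only on the curve of $s$. Taking $s=s'$ shows that $\lambda=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pairings}}
Let $\ebf=\ebf_{P,m}$. By Proposition~\ref{prop:coefficient}, $\{\ell^i_\ebf,f\}$ is the total coefficient in $f$ of the monomials in $P$ whose $m$-th exponent is $i$. This is $0$ for $f=\tau_\beta$, because $\tau_\beta$ is balanced and involves only triangles. For $f=\sigma_{s'}$ it is read off from the profiles of the lozenges. We get
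\[\{\ell_s,\tau_\beta\}=0,\qquad\{\ell_s,\sigma_{s'}\}=C_{ss'}.\]
As $C$ is invertible, the fields $X_{\ell_s}$ form a basis of $\Ssc$. So the symplectic orthogonal $\Ssc^\perp$ is the common kernel of the $\dd\ell_s$. It clearly contains the twist and eruption fields. By \eqref{eqn:Hamiltonian},
\[\Hmc_\alpha\equiv X_{\tau_\alpha-\tau_{\alpha^*}}\quad\text{and}\quad\Ymc_s\equiv X_{-2\sigma_s}\pmod\Ssc,\]
so $\Ssc^\perp$ also contains the hexagon fields. Moreover, for all $W\in\Ssc^\perp$,
\[\omega(W,\Smc_s)=0,\qquad\omega(W,\Hmc_\alpha)=\dd(\tau_\alpha-\tau_{\alpha^*})(W),\qquad\omega(W,\Ymc_s)=-2\,\dd\sigma_s(W).\]
Since $\Hmc_\beta^*=\Hmc_\beta$ by \eqref{eqn:mirror}, these formulas give all the stated pairings except those of two eruption fields or two length fields.

For two eruption fields we use the reflection $*$, in the spirit of \cite{Wolpert} and \cite[Section 7]{SZ}. The space $\Ssc$ is the common kernel of the $\dd\tau_\alpha$, so $\Ssc^\perp$ is spanned by the $X_{\tau_\alpha}$. Write $\Emc_\beta=X_f$, where $f$ is a linear combination of the $\tau_\alpha$. Let $f^*$ be the same combination of the $\tau_{\alpha^*}$. By \eqref{eqn:mirror} and \eqref{eqn:Hamiltonian}, $X_{f^*}\equiv-\Emc_\beta^*=\Emc_\beta$ modulo $\Ssc$. Thus
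\[\omega(\Emc_\alpha,\Emc_\beta)=\dd f^*(\Emc_\alpha)=-\dd f(\Emc_\alpha)=-\omega(\Emc_\alpha,\Emc_\beta),\]
and this pairing is zero.

Finally, Proposition~\ref{prop:kappa} gives $X_{-2\sigma_{s'}}=\Ymc_{s'}+4\sum_r\kappa_{s'r}\Smc_r$. Pairing with $\Ymc_s$ yields
\[0=-2\,\dd\sigma_{s'}(\Ymc_s)=\omega(\Ymc_s,\Ymc_{s'})-4\kappa_{s's}.\]
Since $\kappa$ is skew-symmetric, this completes the proof.\qed

\begin{remark}\label{rem:check}
For $n=2$, the presence of $\kappa$ can be checked against Wolpert's formula. In a pair of pants, let $a_m=\exp(-\tau_\alpha)$, where $\alpha$ lies on the edge opposite to the $m$-th vertex. The boundary lengths are $\lambda_m=\log(a_{m+1}a_{m-1})$. The function $\sigma_s$ differs from a Fenchel--Nielsen twist by one term $\theta_m$ from each side of the curve. This term is the signed distance along $\ebf_{P,m}$ from the point determined by the bridge to the foot of the common perpendicular with $\ebf_{P,m+1}$.

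Place the vertices of $T_P$ at $\infty,0,1$ in the upper half-plane. The point determined by the bridge on $\ebf_{P,1}$ is then at height $1$. The other endpoints of $\ebf_{P,1}$ and $\ebf_{P,2}$ are $-\frac{a_2+1}{a_2a_3-1}$ and $\frac{a_1a_3-1}{a_3(a_1+1)}$. Hence
\[e^{2\theta_1}=\frac{(a_2+1)(a_3+1)(a_1a_2a_3+1)}{a_3(a_1+1)(a_2a_3-1)^2},\]
and similarly after cyclic permutation. This gives
\[\sum_m\dd\lambda_m\wedge\dd\theta_m=-\frac12\sum_m\dd\lambda_m\wedge\dd\lambda_{m+1}.\]
So $\omega$ contains a term $\dd\lambda_m\wedge\dd\lambda_{m+1}$ for each corner of each $T_P$, as Theorem~\ref{thm:pairings} predicts. Terms of the same shape appear in the $\SL(2,\mathbb C)$ formula of Bertola, Korotkin, and Pillet \cite{BKP}.
\end{remark}

\end{document}
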